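\documentclass[11pt, oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the Tait conjectures for tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay and Meier recently extended the Tait conjectures from links to prime, alternating tangles.
We give a shorter proof, which surrounds the tangle with more rings than are needed to close it up.
We also show that the dihedral symmetry in their statement can be dropped.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
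\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note gives a short proof of the theorem on which McKay and Meier base their census of alternating tangles.
A tangle may have any number $n\geq 2$ of arcs and any number $k\geq 0$ of circles, and $c(D)$ is the number of crossings of a diagram $D$.
The other terms are defined in Section~\ref{sec:tangles}.

\begin{theorem}[{\cite[Theorem~1.2]{MM26}}]
\label{thm:main}
Suppose that $D$ and $D'$ are diagrams for the same prime tangle $T$, and that $D$ is reduced and alternating.
\begin{enumerate}
\item If $D'$ is also reduced and alternating, then a sequence of flypes and a dihedral symmetry take $D$ to $D'$.
\item We have $c(D')\geq c(D)$, and equality holds exactly when $D'$ is reduced and alternating.
\end{enumerate}
\end{theorem}

Following~\cite{MM26}, we surround the tangle with concentric rings, close it up to a link, and apply the classical theorems on alternating links.
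The difficulty is in getting back from the link to the tangle.
A flype of the link might involve the rings, and an isomorphism of link diagrams might not take the tangle to the tangle.

McKay and Meier use two rings.
For the first problem, they sort the arcs of a curve outside the tangle into six local forms and follow the rings through each kind of flype.
For the second, they use the version of the flyping theorem that factors a given homeomorphism of $\Sp^3$.
We use $n+k+1$ rings instead, and the spare rings solve both problems.
\begin{itemize}
\item \emph{Any one ring can be erased.}
If a flyping circle meets a ring, erase that ring.
What remains is still strongly prime and meets the circle only twice, which forces the flype to be trivial (Lemma~\ref{lem:flype}).
\item \emph{The rings outnumber the other components.}
An isomorphism of closures must therefore take some ring to a ring, and this locates the tangle (Lemma~\ref{lem:cancel}).
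\end{itemize}

We quote two theorems about link diagrams, Theorems~\ref{thm:KMT} and~\ref{thm:MT}, and none about tangles.
Both are also used in~\cite{MM26}.
We do not invoke the two further inputs used there, namely the homeomorphism version of the flyping theorem and Menasco's theorem on prime alternating links~\cite{Men84}.
The computer enumeration in~\cite{MM26} is not revisited.

Once the proof is complete, we deduce a slightly sharper statement.

\begin{corollary}
\label{cor:rel}
Any two reduced, alternating diagrams for a prime tangle are related by flypes alone.
\end{corollary}

\subsection{Historical notes}

For links, the crossing-number theorem is due to Kauffman, Murasugi, and Thistlethwaite~\cite{Kau87,Mur87,Thi87}, and the flyping theorem to Menasco and Thistlethwaite~\cite{MT93}.
Kindred later gave a geometric proof of the latter~\cite{Kin20}, and Sawollek treated 4--regular spatial graphs~\cite{Saw98}.
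For tangles with two arcs, a crossing-number theorem appears in~\cite{Thi91} and a flyping theorem in~\cite{ST98}.

The closest work is~\cite{MM26}.
Our closure with two rings is their corona-closure, and Lemma~\ref{lem:closure} is a variant of part of their lemma about it.
The derivation of part~(2) from the link case is in substance theirs.
What is new here is the proof of part~(1) by Lemmas~\ref{lem:flype} and~\ref{lem:cancel}, together with Corollary~\ref{cor:rel} for general $n$.

\subsection*{Statement of AI use}

The arguments and text of this note were produced by an AI model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tangles and their closures}
\label{sec:tangles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our conventions agree with~\cite{MM26}.
The endpoints $p_1,\ldots,p_{2n}$ of a tangle $T\subset\B^3$ are evenly spaced, in order, on the boundary $\Sp^1$ of the equatorial disk $\D^2$.
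Tangles are taken up to isotopy rel.\ boundary, and their diagrams, which lie in $\D^2$, up to planar isotopy rel.\ boundary.
Link diagrams lie in $\Sp^2=\mathbb R^2\cup\{\infty\}$.
We call $T$ \emph{prime} if every sphere meeting $T$ transversely in two points encloses just an unknotted arc of $T$.

\subsection{Diagrams, symmetry, and flyping}

A \emph{circle} is a simple closed curve transverse to the diagram under discussion; if it passes through a crossing, it crosses both strands there.
For a tangle diagram, circles and the disks they bound lie in the interior of $\D^2$.

A diagram is \emph{reduced} if no circle meets it in one crossing and nowhere else.
It is \emph{strongly prime} if every circle meeting it in just two points, neither a crossing, bounds a disk that meets it in a single crossingless arc.
A tangle diagram $X$ is \emph{non-split} if $X\cup\Sp^1$ is connected, and \emph{minimal} if no diagram for the same tangle has fewer crossings.
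It is \emph{alternating} if over- and under-crossings alternate along each component and, in addition, the strands entering at the $p_r$ begin with an over-crossing for $r$ of one parity and with an under-crossing for $r$ of the other.
Crossingless arcs are exempt from this last condition.

An \emph{isomorphism} of diagrams, written $\cong$, is a homeomorphism of the underlying spheres or disks that matches the projections, and that keeps all crossings if it preserves orientation and switches all crossings if it does not.
A \emph{dihedral symmetry} is an isomorphism of tangle diagrams given by a rotation or reflection of $\D^2$.
Any isomorphism of tangle diagrams can be composed with a dihedral symmetry so as to fix the $p_r$, and the result is a planar isotopy by the Alexander trick.
So isomorphic tangle diagrams differ by a dihedral symmetry.

A \emph{flyping circle} meets a diagram in exactly three points: a crossing $x$ and two non-crossing points.
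A \emph{flype} turns over a disk $\Delta$ bounded by this circle, undoing $x$ and creating a crossing between the other two strands that leave $\Delta$.
In a link diagram there are two choices of $\Delta$.
The two results differ by turning over the whole diagram, so they are isomorphic.

\begin{lemma}
\label{lem:minimal}
Every diagram $X$ for a prime tangle is non-split.
If $X$ is minimal, then it is reduced and strongly prime.
\end{lemma}

\begin{proof}
A circle meeting $X$ in two non-crossing points caps off to a sphere, so it encloses just a diagram of an unknotted arc.
If $X$ is minimal, this arc has no crossings, since otherwise we could straighten it.
A minimal diagram is reduced, since an offending crossing could be untwisted.

Suppose $X\cup\Sp^1$ is disconnected, and let $G$ be its component containing $\Sp^1$.
Some face of $G$ contains other components.
Draw a circle around them in that face, and push a finger of it across an edge of $X$ on the boundary of the face.
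This circle meets $X$ twice and encloses a closed component, contrary to the first sentence of the proof.
\end{proof}

\subsection{Ring-closures}

Fix $m\geq 2$ and $\varepsilon\in\{0,1\}$.
Let the \emph{rings} $C_1=\Sp^1,C_2,\ldots,C_m$ be the circles about the origin of radii $1,\ldots,m$.
From each $p_r$ draw a radial \emph{ray} to just beyond $C_m$, passing over $C_i$ if $r+i\equiv\varepsilon\pmod 2$ and under it otherwise.
Join the ends of rays $2s-1$ and $2s$, for $1\leq s\leq n$, by disjoint \emph{caps} outside $C_m$.
Adding all this to a tangle diagram $X$ gives a link diagram $\wh X$ with $c(X)+2nm$ crossings, the \emph{closure} of $X$; see Figure~\ref{fig:closure}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\fill[gray!20] (0,0) circle (1.3);
\foreach \r in {1.3,2,2.7,3.4} \draw (0,0) circle (\r);
\draw[thick] (45:1.3) -- (45:4.1) arc (45:135:4.1) -- (135:1.3);
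\draw[thick] (225:1.3) -- (225:4.1) arc (225:315:4.1) -- (315:1.3);
\node at (0,0) {$X$};
\end{tikzpicture}
\caption{The projection of $\wh X$ for $n=2$ and $m=4$.}
\label{fig:closure}
\end{figure}

Crossings alternate along the rings, along the rays, and across the caps.
A crossingless arc of $X$ joins endpoints of opposite parity.
Hence $X$ is alternating if and only if $\wh X$ is alternating for some $\varepsilon$.
Note also that any circle meets each ring in an even number of points.

\begin{lemma}
\label{lem:closure}
Let $m\geq 2$, and let $X$ be non-split.
Then $\wh X$ is connected.
If $X$ is reduced (resp., strongly prime), then so is $\wh X$.
\end{lemma}

\begin{proof}
Connectedness is clear.
A circle meeting $\wh X$ only in one crossing misses the rings, by parity.
So that crossing belongs to $X$, the circle lies in $\D^2$, and $X$ is not reduced.

Now let $X$ be strongly prime, and let a circle $\gamma$ meet $\wh X$ in two non-crossing points, so that it passes through two regions.
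The regions between consecutive rings are squares, and since $2n\geq 4$, the four sides of a square border four different regions.
If $\gamma$ enters a square, it must therefore leave through the same side.
It then cuts off a subarc of that side and nothing else, because the rest of $\wh X$ is connected.
If $\gamma$ enters no square, it lies inside $C_1$, where $X$ is strongly prime, or outside $C_m$, where there are only the caps.
Again it cuts off a single crossingless arc.
\end{proof}

The next two lemmas make use of the spare rings.

\begin{lemma}
\label{lem:flype}
Let $m\geq 3$, and let $X$ be a minimal diagram for a prime tangle, with $\wh X$ alternating.
Then the result of any flype on $\wh X$ is isomorphic to $\wh Y$, where $Y$ is either $X$ or the result of a flype on $X$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the flyping circle and $x$ its crossing.
Up to isomorphism, we may choose which side of $\gamma$ to turn over.
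If $\gamma$ misses the rings, then $x$ belongs to $X$, so $\gamma$ lies in $\D^2$ and we have a flype on $X$.

Otherwise $\gamma$ meets some ring $C$, and by parity it does so in exactly two points.
Erase $C$, and call the remaining diagram $R$.
The projection of $R$ is that of the closure of $X$ with $m-1\geq 2$ rings, so $R$ is reduced and strongly prime by Lemmas~\ref{lem:minimal} and~\ref{lem:closure}.
Since $R$ is reduced, $x$ must be one of the two points on $C$.
Thus $\gamma$ meets $R$ in two points, neither a crossing of $R$, and it bounds a disk $\Delta$ that meets $R$ in a subarc of a single edge $e$.

The edge $e$ crosses $C$ at most once at each of its ends, because from any crossing on $C$ a ray leads directly to a crossing on a neighboring ring, where $e$ stops.
One point of $e\cap C$ is $x$.
So $\Delta$ contains just two simple arcs of $\wh X$, which start at $x$ and cross at most once more.
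Together with $x$, they form an alternating twist of one or two crossings.
Turning over $\Delta$ moves a crossing from one end of this twist to the other, which leaves $\wh X$ unchanged.
\end{proof}

\begin{lemma}
\label{lem:cancel}
Let $X$ and $Y$ be tangle diagrams, each with $n$ arcs, $k$ closed components, and $c$ crossings.
Form their closures with the same $\varepsilon$ and the same $m>n+k$.
If $\wh X\cong\wh Y$, then $X\cong Y$.
\end{lemma}

\begin{proof}
Let $h\colon\wh X\to\wh Y$ be an isomorphism.
At most $n+k$ link components of $\wh Y$ are not rings, so $h(C_i)=C_j$ for some $i$ and $j$.
A ray followed inward from $C_i$ crosses $C_{i-1},\ldots,C_1$ in turn.
Its image under $h$ leaves $C_j$ along a ray, either inward or outward.

If inward, then $h$ takes the inside of $C_i$ to the inside of $C_j$.
Counting crossings gives $c+2n(i-1)=c+2n(j-1)$, so $i=j$.
Following the two rays, we find that $h(C_1)=C_1$ and $h(\D^2)=\D^2$.
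Thus $X\cong Y$.

If outward, then $h$ takes the inside of $C_i$ to the outside of $C_j$.
Now $c+2n(i-1)=2n(m-j)$, so $i+j-1\leq m$.
Following the two rays, we find that $h$ takes $X$ to the part of $\wh Y$ outside $C_{i+j-1}$.
By the same argument, $h^{-1}$ takes $Y$ to the part of $\wh X$ outside $C_{i+j-1}$.
These two parts are identical, so again $X\cong Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating diagrams of prime tangles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the two classical results that we need.
Authors differ on the meaning of ``prime diagram'', so we state both only for connected, strongly prime diagrams where primeness is required.

\begin{theorem}[{\cite{Kau87,Mur87,Thi87}; see~\cite[Corollary~5.10]{Lic97}}]
\label{thm:KMT}
Let $A$ and $A'$ be connected diagrams for the same link, with $A$ reduced and alternating.
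Then $c(A')\geq c(A)$.
If equality holds and $A'$ is strongly prime, then $A'$ is alternating.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{MT93}}]
\label{thm:MT}
Two connected, reduced, strongly prime, alternating diagrams for the same link are related by a sequence of flypes and isomorphisms.
\end{theorem}

\subsection{From links to tangles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=n+k+1\geq 3$, and choose $\varepsilon$ so that $\wh D$ is alternating.
The closures of all diagrams for $T$ represent the same link, and they are connected by Lemmas~\ref{lem:minimal} and~\ref{lem:closure}.

We start with part~(2).
Since $\wh D$ is reduced by Lemma~\ref{lem:closure}, Theorem~\ref{thm:KMT} gives $c(D')+2nm\geq c(D)+2nm$.
So $D$ is minimal, as is every reduced, alternating diagram for $T$ by the same argument.
Conversely, let $X$ be any minimal diagram for $T$.
By Lemmas~\ref{lem:minimal} and~\ref{lem:closure}, both $X$ and $\wh X$ are reduced and strongly prime.
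Since $c(\wh X)=c(\wh D)$, Theorem~\ref{thm:KMT} shows that $\wh X$ is alternating, and hence so is $X$.
This proves~(2).
It also shows that, for every minimal diagram $X$ for $T$, Lemma~\ref{lem:flype} applies to $X$ and Theorem~\ref{thm:MT} applies to $\wh X$.

In part~(1), both $D$ and $D'$ are minimal, so a sequence of flypes and isomorphisms leads from $\wh D$ to $\wh{D'}$.
Any diagram obtained from $D$ by flypes is again a minimal diagram for $T$.
By Lemma~\ref{lem:flype} and induction, each term of the sequence is therefore isomorphic to $\wh X$ for some $X$ obtained from $D$ by flypes.
For the last term, Lemma~\ref{lem:cancel} gives $X\cong D'$, so $X$ and $D'$ differ by a dihedral symmetry.
\end{proof}

\subsection{Removing the symmetry}

To obtain the corollary, we apply Theorem~\ref{thm:main} to a tangle that carries an asymmetric marker.

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
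Let $D$ and $D'$ be reduced, alternating diagrams for a prime tangle $T$.
A crossingless, non-split diagram is determined by how it pairs the endpoints, so assume $c(D)=c(D')\geq 1$.
Given a diagram $X$ for $T$, add a crossingless arc $a$ that cuts off a small half-disk $H$ between $p_{2n}$ and $p_1$.
In $H$, place side by side two nests of parallel crossingless arcs, of sizes $1$ and $n$.
After respacing the endpoints, call the result $X^+$, and call its tangle $T^+$.

We claim that $T^+$ is prime.
Let a sphere meet $T^+$ in two points.
If they lie on $T$, the ball it bounds misses the new arcs, and we use the primeness of $T$.
If they lie on a new arc, the ball misses $T$.
Indeed, it would otherwise contain a closed component, and pushing a finger of the sphere across an arc of $T$ would contradict primeness.
The ball thus contains only part of the new arc, and this part is unknotted because the unknot has no nontrivial summand.

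By Theorem~\ref{thm:main}, flypes take $D^+$ to a diagram isomorphic to $(D')^+$.
If $X$ is reduced, no flyping circle for $X^+$ meets a new arc, since it would do so twice and would then meet $X$ in only one crossing.
So there is an isomorphism $h\colon X^+\to(D')^+$, with $X$ obtained from $D$ by flypes.

In both diagrams, $H$ is the only half-disk cut off by a crossingless arc that contains no crossings and exactly $n+1$ other arcs.
Thus $h(H)=H$.
As $n\geq 2$, the map $h$ cannot exchange the two nests, so it preserves orientation and fixes every endpoint.
Hence $X$ and $D'$ differ by a planar isotopy.
\end{proof}

\begin{thebibliography}{MM26}

\bibitem[Kau87]{Kau87}
L.~H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem[Kin20]{Kin20}
T.~Kindred, \emph{A geometric proof of the flyping theorem}, arXiv:2008.06490.

\bibitem[Lic97]{Lic97}
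W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics, vol.~175, Springer, 1997.

\bibitem[MM26]{MM26}
B.~D. McKay and J.~Meier, \emph{A census of alternating tangles}, arXiv:2611.25042.

\bibitem[Men84]{Men84}
W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem[MT93]{MT93}
W.~Menasco and M.~Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem[Mur87]{Mur87}
K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology \textbf{26} (1987), 187--194.

\bibitem[Saw98]{Saw98}
J.~Sawollek, \emph{Tait's flyping conjecture for 4-regular graphs}, arXiv:math/9806119.

\bibitem[ST98]{ST98}
C.~Sundberg and M.~Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math. \textbf{182} (1998), 329--358.

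\bibitem[Thi87]{Thi87}
M.~Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology \textbf{26} (1987), 297--309.

\bibitem[Thi91]{Thi91}
M.~Thistlethwaite, \emph{On the algebraic part of an alternating link}, Pacific J. Math. \textbf{151} (1991), 317--333.

\end{thebibliography}

\end{document}
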